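\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cogen}{cogen}
\newcommand{\ModA}{\mbox{\rm Mod-}A}
\newcommand{\modA}{\mbox{\rm mod-}A}
\newcommand{\projA}{\mbox{\rm proj-}A}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
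\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ra}{\longrightarrow}

\begin{document}

\title{Large ring epimorphisms of $\tau$-tilting infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\tau$-tilting infinite algebra $A$ admits a ring epimorphism $A\ra B$ with $B$ infinite dimensional, and that $B$ can be chosen primitive. Over a $\tau$-tilting finite algebra, in contrast, the codomains of all ring epimorphisms have bounded dimension. Thus $A$ is $\tau$-tilting finite precisely when all its epimorphic images are finite dimensional. The proof does not depend on the second brick-Brauer--Thrall conjecture. In the absence of families of stable modules, we construct the epimorphism from large modules that are semistable for an irrational weight.
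\end{abstract}

\maketitle

\section*{Introduction}
A ring epimorphism starting in a finite dimensional algebra can have a large codomain. The Kronecker algebra, for instance, maps epimorphically to the $2\times 2$ matrices over a polynomial ring. Which algebras behave in this way? Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV} linked this problem to the $\tau$-tilting finite algebras of \cite{DIJ}, that is, to the algebras with finitely many bricks. They showed that over such an algebra every ring epimorphism $A\ra B$ with $\Tor_1^A(B,B)=0$ has a finite dimensional codomain, and they asked whether all other algebras have an infinite dimensional epimorphism of this kind \cite[Remark 4.10]{AMV}.

The first obstacle is to produce any infinite dimensional epimorphism at all. The usual source is an infinite family of stable modules of one dimension. Mousavand and Paquette \cite{MP3} recently proved that such a family exists whenever some integral weight is not the $g$-vector of a presilting complex. But it is an open question of Demonet \cite[Question 3.49]{D} whether every $\tau$-tilting infinite algebra has such a weight, and even the existence of infinitely many bricks of one dimension is only conjectured. This is the second brick-Brauer--Thrall conjecture. What is known for all $\tau$-tilting infinite algebras is the existence of large silting modules \cite{AMV} and, by a theorem of Sentieri \cite{Se}, of large bricks. To pass from a brick to an epimorphism by Ringel's correspondence \cite{R}, however, one needs the brick to be endofinite, and the existence of large endofinite bricks is again a conjecture \cite{MP2}.

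In this note we prove, without further hypotheses, that a finite dimensional algebra $A$ is $\tau$-tilting finite if and only if every ring epimorphism $A\ra B$ has a finite dimensional codomain (Theorem~\ref{main}). More precisely, either the dimensions of these codomains are bounded, or one of them is an infinite dimensional primitive ring. This sharpens Sentieri's existence theorem, and it is the statement of the conjecture on endofinite bricks with ``primitive'' in place of ``simple artinian''. It gives a positive answer to the question from \cite{AMV} without the condition on $\Tor_1$. We do not settle the question with that condition, see Remark~\ref{open}.

The main work concerns algebras for which every integral weight comes from a presilting complex. There we consider the large modules that are semistable for a suitable real weight $\theta$, and we impose on them as many relations as possible. The resulting class turns out to be closed under kernels and cokernels. If it were not, a certain integral quadratic form would vanish at $\theta$, and a rationality argument shows that this cannot happen.

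\subsection*{Notation}
We fix a finite dimensional algebra $A$ over an algebraically closed field $\KK$. The categories of all, of finite dimensional, and of finitely generated projective right $A$-modules are $\ModA$, $\modA$ and $\projA$, and $\nu$ is the Nakayama functor. For $M,N\in\modA$ we abbreviate
$$|M|=\dim_\KK M,\qquad [M,N]=\dim_\KK\Hom_A(M,N).$$
The classes $\gen(M)$ and $\cogen(M)$ consist of the quotients and of the submodules of finite direct sums of copies of $M$, and $M^\circ$ is the class of modules $V$ with $\Hom_A(M,V)=0$.

\section{Ring epimorphisms and stability}

\subsection{Ring epimorphisms}
If $A\ra B$ is an epimorphism of rings, then $B$ is a $\KK$-algebra, and restriction of scalars identifies the $B$-modules with a full subcategory $\Xcal_B$ of $\ModA$. A full subcategory is \emph{bireflective} if it is closed under products, coproducts, kernels and cokernels.

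\begin{theorem}\label{epi}
\begin{enumerate}
\item \cite{GdP,GL} The bireflective subcategories of $\ModA$ are exactly the categories $\Xcal_B$ given by ring epimorphisms $A\ra B$.
\item \cite[Chapter 4]{Sch} For a set $\Sigma$ of maps in $\projA$ there is a ring epimorphism $A\ra A_\Sigma$, the \emph{universal localisation}, which is initial among the ring homomorphisms $A\ra B$ making all $\sigma\otimes_AB$ with $\sigma\in\Sigma$ invertible. The $A_\Sigma$-modules are the modules $V$ for which all $\Hom_A(\sigma,V)$ are bijective. If $\Sigma$ is finite, then $A_\Sigma$ is a finitely generated algebra.
\end{enumerate}
\end{theorem}

\subsection{Weights}
A \emph{weight} is an element $\theta$ of $K_0(\projA)\otimes\mathbb R$. It is \emph{integral} if it lies in $K_0(\projA)$. We view weights as additive functions on $\modA$, the class of a projective module $P$ being the function $[P,-]$. The class of $A$ is denoted by $\delta$, so $\delta(M)=|M|$. We write $\theta<\theta'$ if $\theta(M)<\theta'(M)$ for all $M\neq0$.

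\begin{definition}\cite{K,BKT}
For a weight $\theta$ we consider the following subcategories of $\modA$:
\begin{align*}
\Tcal_\theta&=\{M\mid \theta(N)>0\text{ for all quotients }N\ne0\text{ of }M\},\\
\Fcal_\theta&=\{M\mid \theta(N)<0\text{ for all submodules }N\ne0\text{ of }M\}.
\end{align*}
The corresponding weak inequalities define $\oT_\theta$ and $\oF_\theta$. The modules in $\oT_\theta\cap\oF_\theta$ are called \emph{$\theta$-semistable}. They form a wide subcategory, whose simple objects are called \emph{$\theta$-stable}.
\end{definition}

Both $(\Tcal_\theta,\oF_\theta)$ and $(\oT_\theta,\Fcal_\theta)$ are torsion pairs, and $\theta<\theta'$ implies $\oT_\theta\subseteq\Tcal_{\theta'}$. For a fixed module $M$, the conditions $M\in\Tcal_\theta$ and $M\in\Fcal_\theta$ are open in $\theta$.

\subsection{Presilting complexes}
To a map $\sigma\colon P_1\ra P_0$ in $\projA$ we attach the integral weight $g_\sigma=[P_0,-]-[P_1,-]$, the modules $C_\sigma=\Coker\sigma$ and $U_\sigma=\Ker\nu\sigma$, and the class
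$$\Dcal_\sigma=\{V\in\ModA\mid\Hom_A(\sigma,V)\text{ is surjective}\}.$$
This is a torsion class closed under products, and $\Ext^1_A(C_\sigma,\Dcal_\sigma)=0$. For every module $V$, the map $\Hom_A(V,\nu\sigma)$ is the $\KK$-dual of $\Hom_A(\sigma,V)$. Hence $V\in\Dcal_\sigma$ if and only if $\Hom_A(V,U_\sigma)=0$, and moreover
\begin{align}
&g_\sigma(M)=[C_\sigma,M]-[M,U_\sigma]&&\text{for }M\in\modA,\label{AR}\\
&\Ext^1_A(V,U_\sigma)=0&&\text{for }V\in C_\sigma^\circ.\label{ext}
\end{align}

We regard $\sigma$ as an object of $\mathsf K^b(\projA)$ concentrated in degrees $-1$ and $0$. Then $\Hom(\sigma,\sigma'[1])=0$ if and only if $C_{\sigma'}\in\Dcal_\sigma$. The map $\sigma$ is \emph{presilting} if $C_\sigma\in\Dcal_\sigma$, which is an open condition on $\Hom_A(P_1,P_0)$. It is \emph{silting} if it also generates $\mathsf K^b(\projA)$ as a thick subcategory. We collect the facts that we need.

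\begin{theorem}\label{facts}
Let $\sigma$ and $\sigma'$ be presilting.
\begin{enumerate}
\item \cite{AIR} Up to homotopy, the two terms of $\sigma$ have no common summand. The torsion class $\Dcal_\sigma\cap\modA$ is functorially finite. Every functorially finite torsion class in $\modA$ equals $\gen(C_\rho)=\Dcal_\rho\cap\modA$ for a basic silting complex $\rho$, and its torsionfree class is $\cogen(U_\rho)$. The weights of the indecomposable summands of $\rho$ form a basis of $K_0(\projA)$.
\item \cite{Y,BST} If $\theta$ is a combination, with positive coefficients, of the weights of all indecomposable summands of $\sigma$, then
$$\Tcal_\theta=\gen(C_\sigma),\qquad \oT_\theta=\Dcal_\sigma\cap\modA,\qquad\Fcal_\theta=\cogen(U_\sigma),$$
and the number of $\theta$-stable modules is at most the number of simple $A$-modules.
\item \cite[Proposition 3.11]{As} If $\sigma$ is silting and $\oT_\theta=\gen(C_\sigma)$, then $\theta$ is a non-negative combination of the weights of the indecomposable summands of $\sigma$.
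\item \cite[Lemma 3.13]{As} If $C_{\sigma}\in\gen(C_{\sigma'})$ and $U_{\sigma}\in\cogen(U_{\sigma'})$, then $\sigma\in\add(\sigma')$.
\item \cite[Section 2]{AI} If $\sigma$ is silting and $C_{\sigma'}\in\Dcal_\sigma$, then there is a triangle $\sigma^-\ra\sigma^+\ra\sigma'\ra\sigma^-[1]$ with $\sigma^\pm\in\add(\sigma)$.
\item \cite[Lemma 4.6]{AMV} The class $\Dcal_\sigma$ consists of the modules generated by a single finite dimensional module.
\end{enumerate}
\end{theorem}

\begin{definition}
The algebra $A$ is \emph{$E$-finite} if every integral weight $x$ equals $g_\sigma$ for a presilting map $\sigma$. In this case we write $\sigma_x$, $C_x$, $U_x$ and $\Dcal_x$ for such a map and for the data attached to it.
\end{definition}

If $A$ is $E$-finite, then Theorem~\ref{facts}(1) shows that the presilting maps form a dense open subset of $\Hom_A(P_1,P_0)$ for all $P_1,P_0\in\projA$.

\section{From families of stable modules to ring epimorphisms}

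We first dispose of the algebras that are not $E$-finite. The key point here is due to Mousavand and Paquette. For completeness we include a version of their dimension count.

\begin{theorem}\cite[Theorem A]{MP3}\label{MP}
If $A$ is not $E$-finite, then for some integral weight there are infinitely many pairwise non-isomorphic stable modules of the same dimension.
\end{theorem}

\begin{proof}
Suppose that there is no such weight. Fix $H=\Hom_A(P_1,P_0)$ and let $g$ be the common weight of its elements. If $C_\sigma\notin\Tcal_g$, choose a quotient $S\neq0$ of $C_\sigma$ that minimises first $g(S)/|S|$ and then $|S|$. Then $g(S)\le0$, and $S$ is stable for $|S|g-g(S)\delta$. Since $|S|\le|P_0|$, only finitely many modules $S$ occur.

For each of them, the pairs $(\sigma,\pi)$ with $\pi\colon P_0\ra S$ surjective and $\pi\sigma=0$ form a variety of dimension $\dim H+g(S)\le\dim H$. The non-empty fibres of its projection to $H$ have positive dimension, so the image is not dense. Hence $C_\sigma\in\Tcal_g$ for general $\sigma\in H$. Dually $U_\sigma\in\Fcal_g$ for general $\sigma$. Thus $\Hom_A(C_\sigma,U_\sigma)=0$, and $\sigma$ is presilting.
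\end{proof}

\begin{corollary}\label{Einf}
If $A$ is not $E$-finite, then $A$ has an infinite dimensional universal localisation, and there is a ring epimorphism from $A$ to an infinite dimensional simple artinian ring.
\end{corollary}

\begin{proof}
Let $x$ be an integral weight with infinitely many stable modules of dimension $d$. For every $x$-semistable module $M$ there is a map $\sigma$, whose weight is a positive multiple of $x$, such that $\Hom_A(\sigma,M)$ is bijective \cite[Theorem 1.5]{AsI}. This is an open condition on $M$, and the variety of $d$-dimensional modules is noetherian. So one map $\sigma$ works for infinitely many of our stable modules. These are simple over $R=A_{\{\sigma\}}$, because $x$ vanishes on their $R$-submodules. The intersection $I$ of their annihilators therefore has infinite codimension in $R$, and $R/I$ satisfies the polynomial identities of $d\times d$ matrices.

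As $R$ is a finitely generated algebra, its ideals of finite codimension are finitely generated as right ideals and are closed under products. Hence $I$ lies in an ideal $P$ that is maximal among the ideals of infinite codimension, and $P$ is prime. By Posner's theorem, $R/P$ has a simple artinian classical ring of quotients $B$. The composite $A\ra R\ra R/P\ra B$ is the required epimorphism.
\end{proof}

\section{From torsion classes to relations}\label{s:rel}

\emph{In this section and the next, $A$ is $E$-finite and $\tau$-tilting infinite.} By \cite{DIJ}, the latter means that some torsion class in $\modA$ is not functorially finite.

\subsection{A critical weight}
Following an idea from \cite{Se}, we start from a torsion class that is as large as possible.

\begin{proposition}\label{critical}
There is a weight $\theta$ such that $\oT_\theta$ is maximal among the torsion classes in $\modA$ that are not functorially finite.
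\end{proposition}

\begin{proof}
Functorially finite torsion classes are generated by one module, so Zorn's lemma provides a maximal torsion class $\Tcal$ that is not functorially finite. By \cite[Theorem 3.1]{DIJ}, every functorially finite torsion class properly containing $\Tcal$ has a strictly smaller mutation that still contains $\Tcal$. So there are infinitely many such classes, and hence infinitely many pairwise non-isomorphic indecomposable presilting complexes $\sigma_j$ with $\Tcal\subseteq\Dcal_{\sigma_j}$. We may assume that the unit vectors in the directions of the $g_{\sigma_j}$ converge to a weight $\theta\neq0$. All $g_{\sigma_j}$ are non-negative on $\Tcal$, so $\Tcal\subseteq\oT_\theta$.

If the inclusion is strict, then $\oT_\theta$ is functorially finite. By Theorem~\ref{facts}(1)--(3) there is a presilting complex $\sigma\ne0$ with $C_\sigma\in\Tcal_\theta$ and $U_\sigma\in\Fcal_\theta$. These conditions are open, so $C_\sigma\in\gen(C_{\sigma_j})$ and $U_\sigma\in\cogen(U_{\sigma_j})$ for all large $j$. Then $\sigma\in\add(\sigma_j)$ for all large $j$ by Theorem~\ref{facts}(4), which is absurd.
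\end{proof}

We fix this weight $\theta$, together with a number $b$ such that $|\theta(M)|\le b|M|$ for all $M\in\modA$. For $a\in\mathbb R$ we put
$$\Tcal^a=\oT_{\theta-a\delta},\qquad\Fcal^a=\Fcal_{\theta-a\delta}.$$
Thus $(\Tcal^a,\Fcal^a)$ is a torsion pair, with $\theta(M)\ge a|M|$ on $\Tcal^a$ and $\theta(M)\le a|M|$ on $\Fcal^a$. As $a$ grows, $\Tcal^a$ decreases and $\Fcal^a$ increases. We also write $(\Tcal^+,\Fcal^+)$ for the torsion pair $(\Tcal_\theta,\oF_\theta)$. Note that
$$\Tcal^+=\bigcup_{a>0}\Tcal^a,\qquad \Fcal^0=\bigcup_{a<0}\Fcal^a .$$

We will approximate $\theta$ by integral weights in two ways. First, for $a<a'$ there are an integral weight $x$ and a number $k>0$ with $\theta-a'\delta<x/k<\theta-a\delta$, and then
\begin{equation}\label{sandwich}
\Tcal^{a'}\subseteq\gen(C_x)\subseteq\Dcal_x\cap\modA\subseteq\Tcal^{a}.
\end{equation}
Secondly, let $\Theta$ be the smallest subspace of $K_0(\projA)\otimes\mathbb R$ that is defined over $\mathbb Q$ and contains $\theta$. Every $z\in\Theta$ vanishes on the modules on which $\theta$ vanishes. We say that a statement holds for all \emph{nearby} weights if it holds for all positive multiples of the elements of some neighbourhood of $\theta$ in $\Theta$. For every $d$, all nearby weights have the same sign as $\theta$ on each module of dimension at most $d$. However small the neighbourhood, $\theta$ is a positive combination of nearby integral weights.

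\begin{definition}
A class $\Zcal$ of modules is \emph{essential} if $\Zcal\cap\Fcal^0\cap\Tcal^{-\varepsilon}$ contains a non-zero module for every $\varepsilon>0$.
\end{definition}

A class $\Zcal$ closed under submodules fails to be essential if and only if $\Zcal\cap\Fcal^0\subseteq\Fcal^{-\gamma}$ for some $\gamma>0$.

\begin{lemma}\label{ess}
\begin{enumerate}
\item The class $\ModA$ is essential.
\item If $0\neq K\in\Fcal^0$, then $K^\circ$ is not essential.
\item If $\theta=\sum_{j=1}^r c_jz_j$ with integral weights $z_j$ and all $c_j>0$, then $\bigcap_jC_{z_j}^\circ$ is not essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\Tcal^0=\Tcal^{-\gamma}$ for some $\gamma>0$, and $\Tcal^0$ is functorially finite by (\ref{sandwich}).

(2) The torsion class belonging to $\Fcal^0\cap K^\circ$ properly contains $\Tcal^0$, so it is functorially finite. Hence $\Fcal^0\cap K^\circ=\cogen(U)$ for a module $U\in\Fcal^0$, and $U$ lies in some $\Fcal^{-\gamma}$ with $\gamma>0$.

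(3) Put $z=\sum_j z_j$ and $c=\min_j c_j$, and let $N\neq0$ lie in $\Fcal^0\cap\bigcap_jC_{z_j}^\circ$. By (\ref{AR}) all $z_j(N)$ are at most $0$, and they are not all zero since $\theta(N)<0$. So $\theta(N)\le cz(N)<0$. The same applies to the non-zero submodules of $N$, whence $N\in\Fcal_z=\cogen(U_z)$. Choose $\gamma>0$ with $U_z\in\Fcal_{z+\gamma\delta}$. Then $\theta(N)<-c\gamma|N|$ for all such $N$.
\end{proof}

\subsection{A quadratic form}
The next result rests on the classical observation that the radical of an integral quadratic form is defined over $\mathbb Q$. A related use of the Euler form, which produces rational rays outside the $g$-vector fan from $\tau$-rigid modules with few endomorphisms, appears in \cite{MP1}. We need a version relative to an essential class.

\begin{proposition}\label{form}
Let $\Zcal$ be an essential class closed under submodules and finite direct sums. Let $\rho=\rho_1\oplus\dots\oplus\rho_m$ be a basic silting complex, with the $\rho_i$ indecomposable, such that $\Tcal^{-\varepsilon}\subseteq\Dcal_\rho$ for some $\varepsilon>0$. Let $L_i$ be the largest quotient of $C_{\rho_i}$ lying in $\Zcal\cap\Fcal^+$, and write $\theta=\sum_i\theta_ig_{\rho_i}$. Then
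$$\sum_{i=1}^m\theta_i\,\theta(L_i)>0.$$
\end{proposition}

\begin{proof}
Since $\Zcal\cap\Fcal^+$ is closed under submodules and finite direct sums, every $M\in\modA$ has a largest quotient $\overline M$ in this class, and $M\mapsto\overline M$ is an additive functor. For $z=\sum_i z_ig_{\rho_i}$ put $q(z)=\sum_iz_i\,z(L_i)$. This is an integral quadratic form.

Let $z$ be a nearby integral weight. Then all $L_i$ lie in $\oF_z$, and $C_z\in\Tcal_z\subseteq\Tcal^{-\varepsilon}\subseteq\Dcal_\rho$. Theorem~\ref{facts}(5) gives a triangle $\rho^-\ra\rho^+\ra\sigma_z\ra\rho^-[1]$ with $\rho^\pm\in\add(\rho)$, and hence an exact sequence $C_{\rho^-}\ra C_{\rho^+}\ra C_z\ra0$. Applying our functor to the first map, we obtain an exact sequence
$$0\ra H_z\ra\overline{C_{\rho^-}}\ra\overline{C_{\rho^+}}\ra G_z\ra0.$$
Here $H_z\in\oF_z$, and $G_z$ is a quotient of $C_z$ through which all maps from $C_z$ to modules in $\Zcal\cap\Fcal^+$ factor. As $z=g_{\rho^+}-g_{\rho^-}$, we get
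$$q(z)=z(\overline{C_{\rho^+}})-z(\overline{C_{\rho^-}})=z(G_z)-z(H_z)\ge z(G_z)\ge0 .$$
Since $C_z\in\Tcal_z$, the equality $q(z)=0$ forces $G_z=0$, and thus $\Zcal\cap\Fcal^+\subseteq C_z^\circ$.

By homogeneity and continuity, $q\geq0$ on a neighbourhood of $\theta$ in $\Theta$. Suppose that $q(\theta)=0$. Then $\theta$ is a local minimum of $q|_\Theta$, so it lies in the radical of $q|_\Theta$. This radical is defined over $\mathbb Q$, hence it equals $\Theta$, and $q$ vanishes on $\Theta$. It follows that $\Zcal\cap\Fcal^0\subseteq C_z^\circ$ for all nearby integral weights $z$. As $\Zcal$ is essential, this contradicts Lemma~\ref{ess}(3).
\end{proof}

\subsection{A maximal system of relations}
Using (\ref{sandwich}), we choose for each $n\ge1$ a presilting map, with cokernel $C_n$ and torsion class $\Dcal_n$, such that
\begin{equation}\label{Cn}
\Tcal^{-1/(n+1)}\subseteq\gen(C_n)\subseteq\Dcal_n\cap\modA\subseteq\Tcal^{-1/n}.
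\end{equation}
For a submodule $R\subseteq C_n$, let $\Zcal(R)$ be the class of all $V\in\ModA$ such that every map $C_n\ra V$ vanishes on $R$. We think of $R$ as a set of relations.

Put $\Zcal_0=\ModA$, which is essential by Lemma~\ref{ess}(1). Recursively, choose a submodule $R_n\subseteq C_n$ that is \emph{maximal} subject to the condition that
$$\Zcal_n=\Zcal_{n-1}\cap\Zcal(R_n)$$
is essential. This is possible because the zero submodule satisfies the condition.

The class $\Zcal_n$ is closed under submodules, products and coproducts. Since $\Ext^1_A(C_i,\Dcal_i)=0$, it also has the following property.
\begin{equation}\label{quot}
\text{If }V'\subseteq V\in\Zcal_n\text{ and }V'\in\Dcal_1\cap\dots\cap\Dcal_n,\text{ then }V/V'\in\Zcal_n.
\end{equation}
This applies in particular when $V'\in\Tcal^{-1/(n+1)}$. The purpose of maximality is to ensure that many maps lift along surjections in $\Zcal_n$.

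\begin{proposition}\label{lift}
Let $0\ne K\in\Fcal^0$. There are $n\geq1$ and $c,\varepsilon_0>0$ such that
$$[K,E]\ge[K,E']+c|Q|$$
for every exact sequence $0\ra E'\ra E\ra Q\ra0$ with $E\in\Zcal_n$, $E'\in\Tcal^{-1/(n+1)}$ and $Q\in\Fcal^0\cap\Tcal^{-\varepsilon_0}$.
\end{proposition}

\begin{proof}
Consider the modules $G_n=C_n/R_n\in\Tcal^{-1/n}$. They are non-zero, since $\Zcal_n$ contains a non-zero module from $\Tcal^{-1/(n+1)}\subseteq\gen(C_n)$. They also lie in $\Fcal^0$. Indeed, replacing $R_n$ by the preimage of the $\Tcal^0$-torsion part of $G_n$ does not change $\Zcal_n\cap\Fcal^0$, so this torsion part is zero by maximality. By Lemma~\ref{ess}(2), there is a non-zero map $u\colon K\ra G_n$ for some $n$. Let $R'\supsetneq R_n$ be the preimage of $\Img u$ in $C_n$. Then $\Zcal'=\Zcal_{n-1}\cap\Zcal(R')$ is not essential, so $\Zcal'\cap\Fcal^0\subseteq\Fcal^{-\gamma}$ for some $\gamma>0$. Put $\varepsilon_0=\gamma/2$.

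Take a sequence as in the statement, and let $h$ be the dimension of the space
$$H=\{fu\mid f\in\Hom_A(G_n,Q)\}\subseteq\Hom_A(K,Q).$$
For each $f$, the composite $C_n\ra G_n\ra Q$ lifts to $E$ because $E'\in\Dcal_n$, and the lift vanishes on $R_n$ because $E\in\Zcal_n$. So every map in $H$ lifts to $E$, and $[K,E]\ge[K,E']+h$.

It remains to bound $h$ from below. The sum $I$ of the images of the maps in $H$ has dimension at most $h|K|$. Choose a vector space complement $Q_0$ of $I$ in $Q$, and consider the submodule $Q'=\{v\in Q\mid vA\subseteq Q_0\}$. Then $Q'\cap I=0$ and $|Q/Q'|\le h|K||A|$. By (\ref{quot}) we have $Q\in\Zcal_n$, and so $Q'\in\Zcal_n$. For any $f\colon G_n\ra Q'$, the image of $fu$ lies in $Q'\cap I=0$. Therefore $Q'\in\Zcal'\cap\Fcal^0\subseteq\Fcal^{-\gamma}$, and
$$-\tfrac{\gamma}{2}|Q|\le\theta(Q)\le-\gamma|Q'|+b|Q/Q'|\le-\gamma|Q|+(\gamma+b)h|K||A|.$$
Hence $h\ge c|Q|$ with $c=\gamma/\bigl(2(\gamma+b)|K||A|\bigr)$.
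\end{proof}

\section{From relations to bireflective subcategories}

We now pass to large modules. Define
\begin{align*}
\bT&=\{V\in\ModA\mid\Hom_A(V,\Fcal^0)=0\},\\
\bF&=\{V\in\ModA\mid\Hom_A(\Tcal^+,V)=0\}.
\end{align*}
The modules in $\bT\cap\bF$ are the large analogues of the $\theta$-semistable modules. The torsionfree classes of the $\Dcal_n\cap\modA$ exhaust $\Fcal^0$ by (\ref{Cn}), so $\bT=\bigcap_n\Dcal_n$. Thus $\bT$ is a torsion class closed under products, while $\bF$ is a torsionfree class. Consequently
$$\Xcal=\bT\cap\bF\cap\bigcap_{n\geq 1}\Zcal_n$$
is closed under products and coproducts. We will show that it is bireflective. The following proposition is the heart of the proof, and it will take care of both kernels and cokernels.

\begin{proposition}\label{heart}
Let $0\ra K\ra M'\ra N\ra0$ be an exact sequence in $\ModA$ with $K\in\Fcal^0$ and $N\in\bF$. Suppose that there is a map $g\colon M\ra M'$ with $M\in\Xcal$ and $\Coker g\in\Tcal^+$. Then $K=0$.
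\end{proposition}

\begin{proof}
Suppose that $K\ne0$. Take $n,c,\varepsilon_0$ from Proposition~\ref{lift} and put $\eta=1/(n+1)$. A projective resolution of $K$ provides a number $\kappa$ such that $\Hom_A(K,V)$ and $\Ext^1_A(K,V)$ have dimension at most $\kappa|V|$ for all $V\in\modA$. Choose $\varepsilon>0$ with
$$\varepsilon\le\varepsilon_0,\qquad\varepsilon\le\eta/2,\qquad 4\kappa\varepsilon\le c\eta.$$
By (\ref{sandwich}) and Theorem~\ref{facts}(1) there is a basic silting complex $\rho=\rho_1\oplus\dots\oplus\rho_m$ with $\Tcal^{-\varepsilon/2}\subseteq\gen(C_\rho)\subseteq\Tcal^{-\varepsilon}$. Define $L_i$ and $\theta_i$ as in Proposition~\ref{form}, for the class $\Zcal_n$, and put $L=\bigoplus_i L_i$. Then $L\in\Zcal_n\cap\Fcal^+\cap\Tcal^{-\varepsilon}$. We will contradict that proposition by showing that $\sum_i\theta_i\theta(L_i)=0$.

For $0<t<\varepsilon/2$, choose an integral weight $y$ and a number $k>0$ with
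$$\theta-t\delta<y/k<\theta,$$
and put $U=U_y$. Below, the constants implicit in the $O$-notation may depend on all the data fixed before $t$, but not on $t$, $y$, $k$ or any later choice. We have $C_y\in\Tcal^+$ and $U\in\Fcal^t$. Moreover $|U|=O(k)$, since the terms of $\sigma_y$ can be taken without common summands. As $\Hom_A(C_y,L_i)=0$, formula (\ref{AR}) gives
\begin{equation}\label{LU}
[L_i,U]=-y(L_i)=-k\theta(L_i)+O(tk).
\end{equation}

\emph{Step 1: most maps $K\ra U$ land in a submodule generated by $M$.}
Let $V'$ be the sum of the images of all maps $f\colon M'\ra U$, and let $V\subseteq V'$ be the sum of the images of all composites $fg$. Then $V$ is a finite dimensional quotient of some $M^s\in\bT$, so $\theta(V)\ge0$. The module $V'/V$ is generated by $\Coker g$, which lies in $\Tcal^a$ for some fixed $a>0$. Hence
$$a|V'/V|\le\theta(V')-\theta(V)\le t|U|,$$
that is, $|V'/V|=O(tk)$. Since $N\in\bF\subseteq C_y^\circ$, we have $\Ext^1_A(N,U)=0$ by (\ref{ext}). So every map $K\ra U$ extends to $M'$ and has its image in $V'$. It follows that
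\begin{equation}\label{KU}
[K,U]=[K,V']\le[K,V]+O(tk).
\end{equation}

\emph{Step 2: construction of a module $E\in\Zcal_n$ mapping to $U$.}
By Theorem~\ref{facts}(6) and (\ref{Cn}), the module $M^s\in\bT$ is generated by a module from $\Tcal^{-t}$. So it has a finite dimensional submodule $M_0\in\Tcal^{-t}\cap\Zcal_n$ that maps onto $V$. Choose also a map $L^r\ra U$ through which all maps $L\ra U$ factor. Together these give a map $M_0\oplus L^r\ra U$. Factoring out the $\Tcal^{-\eta}$-torsion part of its kernel, we obtain a map
$$\varphi\colon E\ra U\qquad\text{with}\qquad Z:=\Ker\varphi\in\Fcal^{-\eta}.$$
Then $E\in\Tcal^{-\varepsilon}\cap\Fcal^t$, and $E\in\Zcal_n$ by (\ref{quot}). Let $E'$ be the $\Tcal^{-t}$-torsion part of $E$, and put $Q=E/E'$. Since $E'$ contains the image of $M_0$, we have $V\subseteq\varphi(E')$.

Computing $\theta(E)$ once from $E'$ and $Q$, and once from $Z$ and $\varphi(E)$, we find
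\begin{equation}\label{thetaE}
-t|E'|-\varepsilon|Q|\ \le\ \theta(E)\ \le\ -\eta|Z|+t|U|.
\end{equation}
The left hand side is at least $-\varepsilon|E|\ge-\varepsilon(|Z|+|U|)$. As $\varepsilon\le\eta/2$, this shows that $|Z|=O(k)$, and hence $|E|=O(k)$. Inserting this into (\ref{thetaE}) yields
\begin{equation}\label{ZQ}
\eta|Z|\le\varepsilon|Q|+O(tk).
\end{equation}

\emph{Step 3: the modules $Q$ and $Z$ are small.}
We have $E'\in\Tcal^{-\eta}$ and $Q\in\Fcal^0\cap\Tcal^{-\varepsilon_0}$, so Proposition~\ref{lift} gives
$$[K,E']+c|Q|\le[K,E]\le[K,U]+\kappa|Z|.$$
On the other hand, (\ref{KU}) and the sequence $0\ra E'\cap Z\ra E'\ra\varphi(E')\ra0$ give
$$[K,U]\le[K,\varphi(E')]+O(tk)\le[K,E']+\kappa|Z|+O(tk).$$
Together with (\ref{ZQ}) and the choice of $\varepsilon$, these inequalities imply
$$c|Q|\le2\kappa|Z|+O(tk)\le\tfrac c2|Q|+O(tk).$$
So $|Q|=O(tk)$. Then also $|Z|=O(tk)$ by (\ref{ZQ}), and $\theta(E)=O(tk)$ by (\ref{thetaE}).

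\emph{Step 4: a second computation of $\theta(E)$.}
The subquotients of $C_\rho$ have only finitely many dimension vectors. So for small $t$, every quotient of $C_{\rho_i}$ lying in $\Fcal^t$ lies in $\Fcal^+$. As $E\in\Zcal_n\cap\Fcal^t$, every map $C_{\rho_i}\ra E$ then factors through $L_i$. Furthermore $E'\in\Tcal^{-\varepsilon/2}\subseteq\Dcal_\rho$, so $g_{\rho_i}(E')=[C_{\rho_i},E']$. Finally, every map $L_i\ra U$ has its image in $\varphi(E)$. By Step 3, the following equalities therefore hold up to errors $O(tk)$:
\begin{align*}
g_{\rho_i}(E)&\approx g_{\rho_i}(E')=[C_{\rho_i},E']\approx[C_{\rho_i},E]\\
&=[L_i,E]\approx[L_i,\varphi(E)]=[L_i,U].
\end{align*}
With (\ref{LU}) we obtain
$$\theta(E)=\sum_i\theta_i\,g_{\rho_i}(E)=-k\sum_i\theta_i\,\theta(L_i)+O(tk).$$
Since $\theta(E)=O(tk)$, the number $\sum_i\theta_i\theta(L_i)$ is $O(t)$. It does not depend on $t$, so it is zero. This is the desired contradiction.
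\end{proof}

To apply this result to cokernels, we need one more lemma.

\begin{lemma}\label{coker}
If $M\subseteq N$ are modules in $\Xcal$ with $N/M\in\Tcal^+$, then $M=N$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample for which $Y=N/M$ has minimal dimension. The preimage in $N$ of a submodule $Y'\in\Tcal^+$ of $Y$ lies in $\bT$, hence in $\Xcal$. So $Y'=0$ or $Y'=Y$, and every non-zero map from a module in $\Tcal^+$ to $Y$ is surjective.

We first show that \emph{every surjection $E\ra Y$ with $E\in\Tcal^+$ has its kernel in $\Tcal^0$}. Factoring out the $\Tcal^0$-torsion part of the kernel, we get an exact sequence $0\ra K\ra E_0\ra Y\ra0$ with $K\in\Fcal^0$ and $E_0\in\Tcal^+$. The pullback $M'=N\times_YE_0$ fits into exact sequences
$$0\ra K\ra M'\ra N\ra0,\qquad 0\ra M\ra M'\ra E_0\ra0.$$
So $K=0$ by Proposition~\ref{heart}.

Next, we claim that
\begin{equation}\label{count}
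[E,Y]\,\theta(Y)\le\theta(E)\qquad\text{for all }E\in\Tcal^+.
\end{equation}
Assume first that $\theta(E)=\theta(Y)$. Choose a nearby integral weight $z$ having the same sign as $\theta$ on all modules of dimension at most $|E|+|Y|$. The kernel of any non-zero map $f\colon E\ra Y$ lies in $\Tcal^0$ and is annihilated by $\theta$. So it is $\theta$-semistable, hence $z$-semistable, and thus it lies in $\Dcal_z\cap C_z^\circ$. Therefore $\Hom_A(C_z,f)$ is an isomorphism, and its target is non-zero because $z(Y)>0$. Over an algebraically closed field, a vector space of square matrices whose non-zero elements are all invertible has dimension at most one. Hence $[E,Y]\le1$.

For general $E$ we use induction on $|E|$. We may assume that there is a non-zero map $E\ra Y$. Let $E^+$ be the $\Tcal^+$-torsion part of its kernel. The kernel lies in $\Tcal^0$, so its quotient by $E^+$ is $\theta$-semistable, and $\theta(E/E^+)=\theta(Y)$. Now
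$$[E,Y]\le[E/E^+,Y]+[E^+,Y]\le1+\theta(E^+)/\theta(Y)=\theta(E)/\theta(Y),$$
which proves (\ref{count}).

Finally, we construct modules violating (\ref{count}). Given $k>0$, choose an integral weight $w$ with $-\delta<w-k\theta<\delta$, and put $x=w+\delta$ and $y=w-\delta$. Then $y<k\theta<x$. Write $x=[P_0,-]-[P_1,-]$. A general map $P_1\oplus A^2\ra P_0$ is presilting, and so is its restriction to $P_1$. We may therefore assume that $C_y$ is the quotient of $C_x$ by a submodule with two generators. Let $G\in\Fcal^+$ be the quotient of $C_x$ by its $\Tcal^+$-torsion part, and let $E$ be the quotient of $G$ by the images of these two generators. Then $E$ is a quotient of $C_y$, so
$$E\in\Tcal^+\qquad\text{and}\qquad\theta(E)\le\theta(G)+2b|A|\le2b|A|.$$
As $U_x\in\Fcal^0$, we have $M\in\bT\subseteq\Dcal_x$. So every map $C_x\ra Y$ lifts to $N\in\bF$, and consequently it factors through $G$. Hence
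$$[E,Y]\ge[G,Y]-2|Y|=[C_x,Y]-2|Y|\ge k\theta(Y)-2|Y|.$$
Since $\theta(Y)>0$, this contradicts (\ref{count}) for large $k$.
\end{proof}

\begin{theorem}\label{biref}
The subcategory $\Xcal$ is bireflective. If $A\ra B$ is the ring epimorphism with $\Xcal_B=\Xcal$, then $B$ has an infinite dimensional simple module.
\end{theorem}

\begin{proof}
Let $f\colon M\ra N$ be a map in $\Xcal$. A submodule of a module in $\Xcal$ lies in $\Xcal$ as soon as it lies in $\bT$. In particular $I=\Img f\in\Xcal$.

Suppose that $\Ker f$ has a quotient $K=\Ker f/Z$ in $\Fcal^0$. Proposition~\ref{heart}, applied to $0\ra K\ra M/Z\ra I\ra0$ and the projection $M\ra M/Z$, gives $K=0$. Thus $\Ker f$ lies in $\bT$, and so in $\Xcal$.

The cokernel $N/I$ lies in $\bT$, and it lies in all $\Zcal_n$ by (\ref{quot}). If $N'/I$ is a submodule belonging to $\Tcal^+$, then $N'\in\Xcal$, so $N'=I$ by Lemma~\ref{coker}. Thus $N/I$ lies in $\bF$, and so in $\Xcal$. This proves that $\Xcal$ is bireflective.

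Since all $\Zcal_n$ are essential, we can pick non-zero modules $Q_n\in\Zcal_n\cap\Fcal^0\cap\Tcal^{-1/n}$. Put $V=\prod_nQ_n/\bigoplus_nQ_n$. For every $C\in\modA$ we have
\begin{equation}\label{red}
\Hom_A(C,V)=\prod_n\Hom_A(C,Q_n)\Big/\bigoplus_n\Hom_A(C,Q_n).
\end{equation}
Hence $V$ lies in $\bF$ and in all $\Zcal_n$. For each $i$ it is a quotient of $\prod_{n>i}Q_n\in\Dcal_i$, so it lies in $\bT$ as well. Thus $V$ is a $B$-module.

Suppose that all simple $B$-modules are finite dimensional, and therefore $\theta$-semistable. Any finite set of $\theta$-stable modules consists of $z$-stable modules for all nearby $z$, so by Theorem~\ref{facts}(2) there are only finitely many $\theta$-stable modules. We can therefore write $\theta$ as a positive combination of integral weights $z_1,\dots,z_r$ for which all $\theta$-semistable modules are semistable. Then
$$\Hom_B(C_{z_j}\otimes_AB,S)=\Hom_A(C_{z_j},S)=0$$
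for every simple $B$-module $S$. Being finitely generated, $C_{z_j}\otimes_AB$ must vanish, and so $\Hom_A(C_{z_j},V)=0$. By (\ref{red}), almost all $Q_n$ lie in $\bigcap_jC_{z_j}^\circ$. This contradicts Lemma~\ref{ess}(3).
\end{proof}

\section{$\tau$-tilting finite algebras}

From now on $A$ is again an arbitrary finite dimensional algebra. We first describe all ring epimorphisms in the $\tau$-tilting finite case, by combining results of \cite{MS}, \cite{AMV} and \cite{Se}.

\begin{proposition}\label{finite}
If $A$ is $\tau$-tilting finite, then every ring epimorphism $A\ra B$ factors as a universal localisation $A\ra A_\Sigma$ followed by a surjection $A_\Sigma\ra B$.
\end{proposition}

\begin{proof}
The simple $B$-modules are pairwise Hom-orthogonal bricks over $A$, and they are finite dimensional by \cite{Se}. So they are the simple objects of a wide subcategory of $\modA$. By \cite[Corollary 3.11]{MS} and \cite[Theorem 4.7]{AMV}, this subcategory consists of the finite dimensional modules over a finite dimensional universal localisation $A_\Sigma$.

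Let $\sigma\in\Sigma$. The map $\Hom_B(\sigma\otimes_AB,S)$ is bijective for every simple $B$-module $S$. So the cokernel of $\sigma\otimes_AB$ has no simple quotient and vanishes. The kernel is then a finitely generated direct summand without simple quotients, so it vanishes too. Hence $A\ra B$ factors through a ring epimorphism $A_\Sigma\ra B$, and all semisimple $A_\Sigma$-modules are $B$-modules.

We claim that $V/V'$ is a $B$-module for every $A_\Sigma$-submodule $V'$ of a $B$-module $V$. Indeed, the socle $V''$ of $V'$ is a $B$-module, hence so is $V/V''$, and we apply induction on the Loewy length to $V'/V''\subseteq V/V''$. It follows that $V'$ is a $B$-submodule. In particular the image of $A_\Sigma$ in $B$ is a right ideal containing $1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a finite dimensional algebra $A$ over an algebraically closed field, the following are equivalent.
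\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item There is a number $d$ with $\dim_\KK B\le d$ for all ring epimorphisms $A\ra B$.
\item For every ring epimorphism $A\ra B$, the algebra $B$ is finite dimensional.
\item For every ring epimorphism $A\ra B$ with $B$ right primitive, the algebra $B$ is finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By \cite[Theorem 4.7]{AMV}, the algebra $A$ has only finitely many universal localisations up to equivalence, and they are finite dimensional. Now apply Proposition~\ref{finite}.

The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are trivial.

(4) $\Rightarrow$ (1): By Corollary~\ref{Einf}, the algebra $A$ is $E$-finite. If it were $\tau$-tilting infinite, Theorem~\ref{biref} would provide a ring epimorphism $A\ra B$ and an infinite dimensional simple $B$-module $S$. The quotient of $B$ by the annihilator of $S$ would then violate (4).
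\end{proof}

A simple module over an epimorphic image of $A$ is a brick over $A$. So we obtain the following strengthening of the existence of large bricks proved in \cite{Se}.

\begin{corollary}
Every $\tau$-tilting infinite algebra has an infinite dimensional brick which is a simple object of a bireflective subcategory of $\ModA$.
\end{corollary}

\begin{example}
For epimorphisms with $\Tor_1^A(B,B)=0$, it is the number of equivalence classes that detects $\tau$-tilting finiteness \cite[Theorem 4.8]{AMV}. For arbitrary epimorphisms this number cannot replace the dimension. The local algebra $\KK[x,y]/(x,y)^2$ is $\tau$-tilting finite, yet its quotients by the ideals $(x-\lambda y)$ with $\lambda\in\KK$ give infinitely many inequivalent ring epimorphisms.
\end{example}

\begin{remark}\label{open}
Let $A$ be $\tau$-tilting infinite. If $A$ is not $E$-finite, then the universal localisation $A\ra B$ from Corollary~\ref{Einf} satisfies $\Tor_1^A(B,B)=0$. For the epimorphism from Theorem~\ref{biref}, this condition amounts to $\Xcal$ being closed under extensions \cite[Theorem 4.8]{Sch}. The classes $\bT$ and $\bF$ have this property, but we do not know whether the relations $R_n$ can be chosen so that it passes to $\Xcal$. For this reason the question in \cite[Remark 4.10]{AMV}, with its condition on $\Tor_1$, remains open for $E$-finite algebras.
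\end{remark}

\begin{thebibliography}{AMV}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AI]{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[AMV]{AMV} L.~Angeleri H\"ugel, F.~Marks, J.~Vit\'oria, \emph{A characterisation of $\tau$-tilting finite algebras}, arXiv:1801.04312.

\bibitem[As]{As} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[AsI]{AsI} S.~Asai, O.~Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem[BKT]{BKT} P.~Baumann, J.~Kamnitzer, P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

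\bibitem[BST]{BST} T.~Br\"ustle, D.~Smith, H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

\bibitem[D]{D} L.~Demonet, \emph{Combinatorics of mutations in representation theory}, Habilitation thesis, 2017.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[GdP]{GdP} P.~Gabriel, J.~A.~de la Pe\~na, \emph{Quotients of representation-finite algebras}, Comm. Algebra \textbf{15} (1987), 279--307.

\bibitem[GL]{GL} W.~Geigle, H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem[K]{K} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem[MS]{MS} F.~Marks, J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

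\bibitem[MP1]{MP1} K.~Mousavand, C.~Paquette, \emph{Geometric interactions between bricks and $\tau$-rigidity}, preprint, 2023.

\bibitem[MP2]{MP2} K.~Mousavand, C.~Paquette, \emph{Biserial algebras and generic bricks}, preprint, 2022.

\bibitem[MP3]{MP3} K.~Mousavand, C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[R]{R} C.~M.~Ringel, \emph{The spectrum of a finite dimensional algebra}, in: Ring theory (Antwerp, 1978), Dekker, New York, 1979.

\bibitem[Sch]{Sch} A.~H.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, Cambridge University Press, 1985.

\bibitem[Se]{Se} F.~Sentieri, \emph{A brick version of a theorem of Auslander}, arXiv:2011.09253.

\bibitem[Y]{Y} T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018), 35--47.

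\end{thebibliography}

\end{document}
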